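\documentclass[prd,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Quasicircular Orbital Parameters for Spinning Punctures:\\
the Particle Limit to All Post-Newtonian Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasicircular initial parameters of a small body orbiting a
spinning Bowen--York puncture, through second order in the spin $\chi$ and to
all orders in $M/R$, where $R$ is the initial separation. The analytic
prescription now preferred for small mass ratios, 3.5PN+KerrADMTT, treats the
large hole as Kerr. A Bowen--York hole starts with one fifth of the Kerr
quadrupole, and it perturbs the orbit as it relaxes. We solve this Cauchy
problem and find the unique momenta that lead to a circular equatorial orbit.
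They are given by a quadrature of the Regge--Wheeler Green function at the
epicyclic frequency. We expand them explicitly through the fifth post-Newtonian
(5PN) order for the tangential momentum, and through 5.5PN for the radial one,
which does not vanish in the particle limit. The KerrADMTT parameters leave an
eccentricity $e\simeq\frac35\chi^2(M/R)^3$, and the full $\chi^2$ term is
$8\times10^{-4}$ for $\chi=0.8$ at $R=8M$. Our quadrature removes this term,
and our series lowers it by three PN orders, up to a logarithm. We also give
the correction through 3.5PN for any spin direction and eccentricity. The
results are analytic, and the terms of higher order in the mass ratio are left
unchanged.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the first successful evolutions of binary black holes
\cite{Pretorius,Campanelli,Baker}, numerical relativity has needed initial
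parameters that lead to quasicircular (QC) inspirals. For Bowen--York (BY)
puncture data \cite{BY,BB} these were first found from an effective potential
\cite{Cook}. Later they were taken from post-Newtonian (PN) theory in the
Arnowitt--Deser--Misner transverse-traceless (ADMTT) gauge, either by
integrating an inspiral \cite{Husa,Walther} or from closed formulas at 3PN
\cite{Healy} and 3.5PN order \cite{RamosBuades,CHLN}.

Ciarfella, Healy, Lousto and Nakano \cite{CHLN} also replaced the particle
limit of the 3.5PN formulas by that of Kerr geodesics, in quasi-isotropic
(QISO) or in ADMTT coordinates. Their simulations at mass ratio $q=1/16$
favored the second choice and reached eccentricities $e\sim10^{-3}$. Their
3.5PN parameters are used in the fifth RIT catalog \cite{RIT5}. Lower
eccentricities are obtained by iterating trial evolutions
\cite{Pfeiffer,Purrer,RamosBuades}, or from fits to earlier simulations
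\cite{Tommasini}. Trial evolutions are most expensive when $q\ll1$.

A spinning BY hole, however, is not a slice of Kerr in any coordinates.
Gleiser, Nicasio, Price and Pullin \cite{GNPP} showed that it differs from
Kerr at second order in the spin, and computed the radiation emitted as it
settles. The influence of spurious radiation on a binary has been studied
numerically and with a Newtonian model \cite{Bode,Zhang}. We know of no
calculation of the change in the QC parameters that this relaxation requires.

In this paper we carry out that calculation in the particle limit. For an
aligned spin we obtain the momenta for which the eccentricity vanishes through
order $\chi^2$, at every separation outside the last stable orbit
[Eqs.~\eqref{rB}--\eqref{PtPr}]. They differ from the Kerr values already at
3PN order, so raising the PN order of a Kerr prescription cannot reproduce
them. We then give explicit series that extend two PN orders beyond
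Ref.~\cite{CHLN} [Eqs.~\eqref{ImF}, \eqref{ReF} and the Appendix], and treat
arbitrary spin directions through 3.5PN [Eq.~\eqref{generic}]. The result is
an additive correction to the existing formulas, so it can also be used to
seed the iterative methods.

\section{Initial quasicircular orbits}\label{sec:ID}

We set $G=c=M=1$. Here $M$ is the ADM mass of the isolated large hole, which
equals its final mass up to $O(\chi^4)$, and $\chi M^2$ is its angular
momentum. As in the particle limit of Ref.~\cite{CHLN}, the small body has
mass $m\ll1$ and follows a geodesic. Its momentum parameter $P_i$ is the
source of the momentum constraint, so $p_i=P_i/m$ are the covariant spatial
components of its four-velocity on the initial slice. This identification does
not involve the lapse or the shift. We expand in $\chi$ at fixed separation.

\subsection{Puncture data and the Kerr limit}

The BY data are maximal and conformally flat, $\gamma_{ij}=\psi^4\delta_{ij}$.
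In spherical coordinates $(R,\theta,\phi)$, the conformal extrinsic curvature
has the single component $\hat A_{R\phi}=3\chi\sin^2\theta/R^2$, and
$\nabla^2\psi=-\frac94\chi^2\sin^2\theta\,R^{-6}\psi^{-7}$. Define
\begin{equation}
x=\frac1{2R},\qquad \rho=R(1+x)^2 ,
\end{equation}
and let $P_2=(3\cos^2\theta-1)/2$. The solution of unit ADM mass is
\cite{GNPP}
\begin{equation}\label{psi}
\psi=(1+x)\left[1-\frac{\chi^2}{20\rho^3}
\Big(x(5+4x+x^2)+2P_2\Big)\right]+O(\chi^4).
\end{equation}
Apart from a $1/R$ term it is bounded at $R=0$, so it is the puncture
solution. We absorb its monopole into the areal radius
\begin{equation}\label{rofR}
r=\rho-\chi^2\,\frac{x(5+4x+x^2)}{10\rho^2}.
\end{equation}
The quadrupole then multiplies the whole three-metric by
$1-2\chi^2P_2/(5r^3)$.

We compare this with the Kerr metric in Hartle--Thorne form \cite{HT}. With
$f=1-2/r$, and through order $\chi^2$,
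\begin{align}
ds^2={}&-f\left[1+2\chi^2(h_0+h_2P_2)\right]dt^2
+f^{-1}\left[1+2\chi^2(-h_0+n_2P_2)\right]dr^2\nonumber\\
&+r^2\left[1+2\chi^2k_2P_2\right]
\left[d\theta^2+\sin^2\theta\left(d\phi-2\chi r^{-3}dt\right)^2\right],
\label{HTmetric}\\
h_0={}&\frac1{r^3(r-2)},\qquad h_2=\frac1{r^3}+\frac1{r^4},\qquad
n_2=-\frac1{r^3}+\frac5{r^4},\qquad k_2=-\frac1{r^3}-\frac2{r^4}.\nonumber
\end{align}
On the equator, equating $g_{\phi\phi}$ gives the Boyer--Lindquist radius
\begin{equation}\label{rBL}
r_{\rm BL}=r-\chi^2\,\frac{(r+2)(r-1)}{2r^3}.
\end{equation}

The two sets of initial data have the same extrinsic curvature at order
$\chi$, and neither has any at order $\chi^2$ \cite{GNPP}. Their monopoles
also agree. Indeed, in areal radius the Hamiltonian constraint is a
first-order equation for the mass function, and the source and the value at
infinity are the same in both cases.

The BY spacetime is therefore Eq.~\eqref{HTmetric} plus $\chi^2h_{\mu\nu}$.
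The terms quadratic in the first-order fields cancel in this difference, so
$h_{\mu\nu}$ is a time-symmetric linear vacuum perturbation of Schwarzschild.
This subtraction is due to Refs.~\cite{GNPP,CPM}. Both three-metrics are
already in the Regge--Wheeler gauge \cite{RW}, so we can write
\begin{equation}\label{hRW}
h_{\mu\nu}dx^\mu dx^\nu=P_2\left[fH\,dt^2+2H_1\,dt\,dr+f^{-1}H\,dr^2
+r^2K\,(d\theta^2+\sin^2\theta\,d\phi^2)\right].
\end{equation}
A bar will denote the value at $t=0$. Then $\bar H_1=0$ and
\begin{equation}\label{KHbar}
\bar K=-\frac2{5r^3}-2k_2=\frac8{5r^3}+\frac4{r^4},\qquad
\bar H=-\frac2{5r^3}-2n_2=\frac8{5r^3}-\frac{10}{r^4}.
\end{equation}
The $r^{-3}$ terms show that the BY quadrupole is one fifth of the Kerr one.

\subsection{The transient}

Let a prime denote $\partial_r$, and let $\partial_*=f\partial_r$ be the
derivative along $r_*=r+2\ln(r/2-1)$. We use the standard even-parity
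formalism for $\ell=2$ \cite{Zerilli,Moncrief,LP}. The Zerilli function and
the metric are related by
\begin{gather}
\Psi=\frac r3\left[K+\frac{r-2}{2r+3}(H-rK')\right],\qquad
K=f\Psi'+\frac{6(r^2+r+1)}{r^2(2r+3)}\Psi,\nonumber\\
H_1=r\,\partial_t\left[\Psi'+\frac{2r^2-6r-3}{r(r-2)(2r+3)}\Psi\right].
\label{recon}
\end{gather}
We will also need the $r\theta$ Einstein equation,
\begin{equation}\label{rtheta}
\partial_tH_1=f(H'-K')+2H/r^2 .
\end{equation}
With $W=2+3f/[r(2r+3)]$, the Zerilli equation takes the factorized form
$(W+\partial_*)(W-\partial_*)\Psi=(4-\partial_t^2)\Psi$ \cite{Chandra}. Hence
$Y=(W-\partial_*)\Psi$ obeys the Regge--Wheeler equation
\begin{equation}\label{RWeq}
\partial_t^2Y=\cL Y,\qquad \cL=\partial_*^2-\frac{6f(r-1)}{r^3}.
\end{equation}

Substituting $f\Psi'=W\Psi-Y$ into Eq.~\eqref{recon} gives
$K+Y=(2+3/r)\Psi$, and then
\begin{equation}\label{KY}
fK'=2K-\frac{3Y}r-fY',\qquad H=(r-1)K'-Y',\qquad
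fH_1=\partial_tN,\qquad N\equiv(r-1)K-Y .
\end{equation}
Multiplying the factorized equation by $2+3/r$ gives
\begin{equation}\label{Ktime}
(4-\partial_t^2)(K+Y)=(4+\cD)Y,\qquad
\cD=\frac6r+\frac{3f}{r^2}+\left(2+\frac3r\right)f\partial_r .
\end{equation}
From Eq.~\eqref{KHbar}, the initial values are
\begin{equation}\label{Ybar}
\bar\Psi=\frac{2(8r+5)}{5r^2(2r+3)},\qquad
\bar Y=\frac{2(8r^2+r-10)}{5r^4},\qquad
\bar N=\frac{2(5-4r)}{5r^3},
\end{equation}
and their first time derivatives vanish. Inserting $\bar\Psi$ back into
Eq.~\eqref{recon} returns Eq.~\eqref{KHbar}, which verifies the Hamiltonian
constraint. (Our $\bar\Psi$ differs from Eq.~(43) of the arXiv version of
Ref.~\cite{GNPP}. The metric perturbations listed there, brought to the
Regge--Wheeler gauge, do agree with Eq.~\eqref{KHbar}.)

Define $\hat Y=\int_0^\infty e^{\sigma t}\,Y\,dt$ with $\sigma=i\omega$, and
similarly for the other fields. Equations \eqref{RWeq} and \eqref{Ktime}
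become
\begin{equation}\label{hat}
(\cL-\sigma^2)\hat Y=\sigma\bar Y,\qquad
(4-\sigma^2)\hat K=(\cD+\sigma^2)\hat Y+\sigma(\bar K+\bar Y).
\end{equation}
Let $X_{\rm in}$ and $X_{\rm up}$ be the homogeneous solutions of the first
equation that behave as $e^{-i\omega r_*}$ at the horizon and as
$e^{i\omega r_*}$ at infinity, respectively. Their Wronskian
$\mathcal W=X_{\rm in}\partial_*X_{\rm up}-X_{\rm up}\partial_*X_{\rm in}$ is
nonzero for real $\omega\ne0$, by flux conservation. The difference
$\hat Y-i\bar Y/\omega$ has the source $-(i/\omega)\cL\bar Y$, where
$\cL\bar Y=\frac45f\,(210-82r-37r^2)/r^7$. The retarded solution is thus
\begin{equation}\label{Green}
\hat Y(r)=\frac i\omega\left[\bar Y(r)-\frac4{5\mathcal W}\int_2^\infty
X_{\rm in}(r_<)\,X_{\rm up}(r_>)\,\frac{210-82z-37z^2}{z^7}\,dz\right],
\end{equation}
with $r_<=\min(r,z)$ and $r_>=\max(r,z)$. The integral converges absolutely.

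At fixed $r$ the transient decays as $t^{-6}$. This is Price's tail for an
initially static quadrupole \cite{Price}, and it corresponds to the term
$\omega^5\ln\omega$ met in Sec.~\ref{sec:PN}. The time integrals below
therefore converge.

\subsection{Particle Hamiltonian and quasicircular conditions}

The Hamiltonian per unit mass is $\cH=\cH_{\rm Kerr}+\chi^2\delta\cH$. Varying
the mass-shell condition gives
$\delta\cH=-h_{\mu\nu}u^\mu u^\nu/(2u^t)$, that is,
\begin{equation}\label{dH}
\delta\cH=-\frac{P_2}2\left[EH+2fp_rH_1+\frac{f^2p_r^2H+fL^2K/r^2}{E}\right],
\qquad E=\sqrt{f\left(1+\frac{L^2}{r^2}+fp_r^2\right)},
\end{equation}
where $L$ is the orbital angular momentum per unit mass.

Consider an equatorial orbit with $\rho>6$. By symmetry it stays in the plane,
where $P_2=-1/2$, and $L$ is conserved. Let $r_c$ be the radius of the Kerr
circular orbit with this $L$, and let $r-r_c$ and $p_r$ be $O(\chi^2)$. Up to
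$O(\chi^3)$, Hamilton's equations are
\begin{equation}\label{eom}
\dot r=\frac{p_r}I+\chi^2\partial_{p_r}\delta\cH,\qquad
\dot p_r=-I\kappa^2(r-r_c)-\chi^2\partial_r\delta\cH .
\end{equation}
All coefficients can be evaluated on the Schwarzschild circular orbit at
$r=\rho$, for which
\begin{equation}
E=\frac f{\sqrt{1-3/r}},\qquad I=\frac E{f^2},\qquad
\kappa^2=\frac1{r^3}\left(1-\frac6r\right).
\end{equation}
The epicyclic amplitude $\alpha=p_r-iI\kappa(r-r_c)$ then obeys
\begin{equation}\label{alpha}
\frac d{dt}\left(\alpha e^{i\kappa t}\right)=-\chi^2e^{i\kappa t}
\left(\partial_r\delta\cH+iI\kappa\,\partial_{p_r}\delta\cH\right).
\end{equation}

At $p_r=0$ we have $\partial_{p_r}\delta\cH=fH_1/2$ and
$\delta\cH=\frac14[EH+(E-f/E)K]$. Since $\partial_rE=0$ on the circular orbit,
\begin{align}
\frac4I\,\partial_r\delta\cH
&=f^2\left[H'+\frac{K'}{r-2}-\frac{2(r-3)K}{r(r-2)^2}\right]\nonumber\\
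&=f\partial_tH_1+f\left(1-\frac3r\right)K'+\frac{2[(r+3)K-3Y]}{r^3}.
\end{align}
In the second line we removed $H'$ with Eq.~\eqref{rtheta}, and used
$H=rK'-(2K-3Y/r)/f$, which follows from Eq.~\eqref{KY}.

We now integrate Eq.~\eqref{alpha} over $t>0$, with $\sigma=i\kappa$. The two
terms containing $H_1$ contribute
$(-\sigma+2\sigma)f\hat H_1=-\sigma\bar N-\sigma^2\hat N$. The amplitude left
after the transient is
\begin{equation}\label{alphainf}
\alpha_\infty=\alpha(0)-\tfrac14\chi^2I\cF ,
\end{equation}
where
\begin{equation}\label{F}
\cF=\left[f\left(1-\frac3r\right)\hat K'+\frac{2[(r+3)\hat K-3\hat Y]}{r^3}
-\sigma^2\hat N-\sigma\bar N\right]_{r=\rho,\ \sigma=i\kappa}.
\end{equation}
Equations \eqref{hat} and \eqref{Green} give $\cF$ as a quadrature, with no
expansion in $1/\rho$.

The final Kerr geodesic is circular if and only if $\alpha_\infty=0$. The real
and imaginary parts of this condition are
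$p_r(0)=\chi^2I\,{\rm Re}\,\cF/4$ and
$r_c=r(0)+\chi^2\,{\rm Im}\,\cF/(4\kappa)$. We translate them to puncture
coordinates with Eqs.~\eqref{rofR} and \eqref{rBL} and $d\rho/dR=1-x^2$. A
body released at puncture radius $R$ must then settle at the Boyer--Lindquist
radius
\begin{equation}\label{rB}
r_B=\rho+\chi^2w,\qquad
w=-\frac{(\rho+2)(\rho-1)}{2\rho^3}-\frac{x(5+4x+x^2)}{10\rho^2}
+\frac{{\rm Im}\,\cF}{4\kappa}.
\end{equation}
The angular momentum of a Kerr circular orbit is \cite{BPT}
\begin{equation}\label{LK}
L_K(r)=\sqrt r\,\frac{1-2\chi r^{-3/2}+\chi^2r^{-2}}
{\sqrt{1-3/r+2\chi r^{-3/2}}},
\end{equation}
with $\chi<0$ for a counteraligned spin. This gives our main result,
\begin{equation}\label{PtPr}
\boxed{\;P_t=\frac{m\,L_K(r_B)}R,\qquad
P_r=m\chi^2\,\frac{(1-x^2)\,{\rm Re}\,\cF}{4(1-2/\rho)\sqrt{1-3/\rho}}\;}
\end{equation}
Through order $\chi^2$, and for every $\rho>6$, these momenta lead to a
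circular orbit. They are unique, because $L_K$ is monotonic on the stable
branch. The final orbital frequency is $\Omega=1/(r_B^{3/2}+\chi)$.

\subsection{Post-Newtonian expansion}\label{sec:PN}

We need $\hat Y$ at $\omega=\kappa\sim r^{-3/2}$, so the orbit lies in the near
zone. In fact $(\kappa r)^2\le1/24$ on all stable circular orbits. We use the
usual low-frequency matching of Regge--Wheeler solutions \cite{Poisson}.
Writing $\hat Y=\sum_n\sigma^nY_n$, Eq.~\eqref{hat} gives
\begin{equation}\label{rec}
\cL Y_0=0,\qquad \cL Y_1=\bar Y,\qquad \cL Y_n=Y_{n-2}\quad(n\ge2).
\end{equation}
Each $Y_n$ is fixed up to the static solutions $r^3$ and
\begin{equation}
y=r^3\int_r^\infty\frac{dz}{z^5(z-2)}
=\frac1{5r^2}+\frac1{3r^3}+\frac4{7r^4}+\cdots .
\end{equation}
At the horizon, $y\to-\frac14\left(\ln f+\frac{25}{12}\right)$ and
$\partial_*y\to-\frac18$.

The coefficient of $r^3$ is fixed by matching to the wave zone. With $M$
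restored, $\bar Y\simeq16M^3/(5r^2)$ and $\hat Y$ has the dimension of a
length squared. A term $M^k\sigma^nr^3$ therefore has $k\ge3$ and $n=k+1$.
There is none for $n\le3$, and the term $n=4$ is determined by the flat-space
problem. The outgoing flat solution with no pole at $\omega=0$ is
\begin{equation}\label{flat}
\hat Y_{\rm flat}=\frac{16\,i}{5\omega r^2}
\left[1-e^{\sigma r}\left(1-\sigma r+\frac{\sigma^2r^2}3\right)\right]
=\frac{16}5\sum_{n\ge1}\frac{n(n-2)}{3(n+1)!}\,\sigma^nr^{n-1}.
\end{equation}
Curvature corrections to the matching, including $\ln\omega$, first appear in
the term $\sigma^5r^3$, which is of order $r^{-9/2}\ln r$. We keep all terms
through $r^{-4}$.

The coefficient of $y$ is fixed at the horizon. There Eq.~\eqref{Green} gives
$(\partial_*+\sigma)\hat Y\to-\bar Y(2)=-3/5$, so that
\begin{equation}\label{hor}
\partial_*Y_0\to-\tfrac35,\qquad \partial_*Y_1+Y_0\to0 .
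\end{equation}
The first condition gives $Y_0=24y/5$. For $Y_1$ we use
$\cL Y=r^{-3}f\,[fr^6(Y/r^3)']'$ and integrate once:
\begin{equation}
fr^6(Y_1/r^3)'=\tfrac25\left[4r^2+17r+24\ln(r/2-1)+C\right].
\end{equation}
At the horizon the right side tends to $\frac{48}5\ln f+20+\frac25C$. The left
side tends to $8\partial_*Y_1$, which by Eq.~\eqref{hor} is
$\frac{48}5\ln f+20$. Hence $C=0$ and
\begin{equation}\label{Y1}
Y_1=-\frac{2r^3}5\int_r^\infty\frac{4z^2+17z+24\ln(z/2-1)}{z^5(z-2)}\,dz .
\end{equation}
For $n\ge2$ the multiple of $y$ contributes only beyond the order kept.

The remaining terms follow from Eqs.~\eqref{rec} and \eqref{flat} and the
identities
\begin{align}
\cL\,r^{-k}&=f\,(k+3)\left[(k-2)r^{-k-2}-2(k-1)r^{-k-3}\right],\nonumber\\
\cD\,r^{-k}&=(6-2k)r^{-k-1}+(k+3)r^{-k-2}+6(k-1)r^{-k-3}.
\end{align}
The coefficients of $\hat K=\sum_n\sigma^nK_n$ then follow from
Eq.~\eqref{hat}:
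\begin{equation}
4K_0=\cD Y_0,\qquad 4K_1=\cD Y_1+\bar K+\bar Y,\qquad
4K_n=\cD Y_n+Y_{n-2}+K_{n-2}.
\end{equation}
With $\lambda=\ln(r/2)$, and to the required order,
\begin{equation}\label{YK}
\begin{aligned}
Y_0&=\frac{24}{25r^2}+\frac8{5r^3}+\frac{96}{35r^4},&
K_0&=\frac{12}{25r^3}+\frac6{5r^4}+\frac{432}{175r^5},\\
Y_1&=-\frac8{15}-\frac5{2r}-\frac{548+240\lambda}{125r^2},\qquad&
K_1&=-\frac4{5r}-\frac{21}{10r^2}-\frac{544+120\lambda}{125r^3},\\
Y_2&=-\frac4{25}-\frac{28}{25r},&
K_2&=-\frac6{25r}-\frac1{r^2},\\
Y_3&=\frac{2r^2}{15}+\frac{131r}{180},&
K_3&=\frac r3+\frac{61}{45},\\
Y_4&=\frac{16r^3}{225}+\frac{r^2}{25},&
K_4&=\frac{16r^2}{75}+\frac r{10},\\
Y_5&=\frac{r^4}{45},&
K_5&=\frac{7r^3}{90},\\
Y_6&=\frac{8r^5}{1575},&
K_6&=\frac{32r^4}{1575}.
\end{aligned}
\end{equation}
Each pair satisfies the first relation in Eq.~\eqref{KY} to the order shown,
which is a separate check of the algebra.

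Substitution in Eq.~\eqref{F} gives $\cF=\sum_n(i\kappa)^n\cF_n$, with
\begin{gather}
\cF_0=-\frac{36}{25r^4}-\frac{12}{5r^5}-\frac{228}{175r^6},\qquad
\cF_1=\frac{12}{5r^2}-\frac1{5r^3}+\frac{237+360\lambda}{125r^4},\qquad
\cF_2=\frac{18}{25r^2}+\frac{54}{25r^3},\nonumber\\
\cF_3=\frac35-\frac3r,\qquad
\cF_4=\frac{32r}{75}-\frac{293}{150},\qquad
\cF_5=\frac{r^2}{30},\qquad
\cF_6=-\frac{32r^3}{525}.
\end{gather}
Setting $r=\rho$ and $\kappa^2=\rho^{-3}-6\rho^{-4}$, we obtain
\begin{align}
\frac{{\rm Im}\,\cF}{4\kappa}&=\frac3{5\rho^2}-\frac1{5\rho^3}
+\left(\frac{6397}{3000}+\frac{18}{25}\ln\frac\rho2\right)\frac1{\rho^4}
+O(\rho^{-5}\ln\rho),\label{ImF}\\
{\rm Re}\,\cF&=-\frac{36}{25\rho^4}-\frac{202}{75\rho^5}
-\frac{6463}{1050\rho^6}+O(\rho^{-13/2}\ln\rho).\label{ReF}
\end{align}
Relative to the Newtonian momentum $mR^{-1/2}$, these are the 3PN, 4PN and 5PN
terms of the transient in $P_t$, and its 3.5PN, 4.5PN and 5.5PN terms in
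$P_r$. Together with Eqs.~\eqref{rB}--\eqref{PtPr} they make the prescription
fully explicit.

\subsection{Arbitrary spin direction}\label{sec:generic}

Let $\Phi_t$ be the Kerr geodesic flow and $\zeta(t)$ the perturbed trajectory
in phase space. The point $Z=\Phi_{-t}\zeta(t)$ evolves with the Hamiltonian
$\chi^2\delta\cH(t,\Phi_tZ)$. For any regular bound orbit, the final Kerr
geodesic is thus the one that passes at $t=0$ through
\begin{equation}\label{map}
\bm x+\chi^2\frac{\partial S}{\partial\bm p},\qquad
\bm p-\chi^2\frac{\partial S}{\partial\bm x},\qquad\text{where}\quad
S(\bm x,\bm p)=\int_0^\infty\delta\cH\big(t,\Phi_t(\bm x,\bm p)\big)\,dt .
\end{equation}
The error is $O(\chi^3)$, and $\Phi_t$ may be replaced by the Schwarzschild
flow in $S$.

For $|\bm p|\sim r^{-1/2}$ we expand the trajectory in powers of $t$. The time
moments of the fields are their Taylor coefficients in $\sigma$. Equations
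\eqref{KY}, \eqref{Ybar} and \eqref{YK} give, at leading order,
\begin{equation}
\int_0^\infty H\,dt=\frac{12}{25r^3},\qquad
\int_0^\infty tH\,dt=\frac4{5r},\qquad
\int_0^\infty H_1\,dt=-\frac{\bar N}f=\frac8{5r^2}.
\end{equation}
Each power of $t$ in the expansion comes with a factor $|\bm p|/r$. By
Eq.~\eqref{YK}, all the other moments, and the relativistic corrections in
Eq.~\eqref{dH}, contribute $O(r^{-4})$ to $S/(r|\bm p|)$, which is 4PN order.
Through 3.5PN,
\begin{equation}
S=-\frac12\left[\frac{12P_2}{25r^3}+\bm p\cdot\nabla\frac{4P_2}{5r}
+\frac{16P_2\,p_r}{5r^2}\right].
\end{equation}
In terms of the spin vector $\bm\chi$ and $\bm n=\bm x/r$, this reads
\begin{equation}\label{S}
\chi^2S=\bm\xi\cdot\bm p-\frac{3\,[3(\bm\chi\cdot\bm n)^2-\chi^2]}{25r^3},
\qquad
\bm\xi=\frac3{5r^2}\Big\{\big[\chi^2-(\bm\chi\cdot\bm n)^2\big]\bm n
-2(\bm\chi\cdot\bm n)\,\bm\chi\Big\}.
\end{equation}

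The ADMTT form of Kerr has the same slices as Eq.~\eqref{HTmetric}. Through
order $R^{-3}$ its three-metric is
$[(1+x)^4-2\chi^2P_2/R^3]\,\delta_{ij}$ \cite{HS}, which is also the isotropic
form of Eq.~\eqref{HTmetric}. The two charts therefore differ only at 4PN
order. The same holds for the $\chi^2$ term in Eq.~\eqref{rofR}.

Suppose that a PN prescription, circular or eccentric, supplies the ADMTT
position $\bm x_A$ and momentum $\bm P_A$. Inverting Eq.~\eqref{map}, the
puncture parameters that produce that orbit are
\begin{equation}\label{generic}
\bm x=\bm x_A-\bm\xi,\qquad
\bm P=\bm P_A+\nabla(\bm\xi\cdot\bm P_A)
-\frac{3m}{25}\,\nabla\,\frac{3(\bm\chi\cdot\bm n)^2-\chi^2}{r^3}.
\end{equation}
For an aligned spin this reproduces the leading terms of Eqs.~\eqref{ImF} and
\eqref{ReF}.

The displacement $\bm\xi$ can be checked without black hole perturbation
theory. In linearized gravity in the ADMTT gauge, a changing mass quadrupole
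$Q_{ij}$ produces the shift
$\beta_i=-(6\dot Q_{ij}n^j+3n_i\dot Q_{jk}n^jn^k)/(4r^2)$. The BY quadrupole
exceeds the Kerr one by $\frac45(\chi_i\chi_j-\frac13\chi^2\delta_{ij})$. As
this excess decays, the body is displaced by $-\int\beta_i\,dt$, which equals
$\xi_i$.

\section{Comparison with Previous Prescriptions}\label{sec:results}

In the particle limit, a Kerr prescription sets $P_r=0$ and
$P_t=mL_K(\rho+\chi^2\tilde w)/R$. The function $\tilde w(R)$ records the
choice of coordinates. We define $e$ as the amplitude of the final radial
oscillation, $|\alpha_\infty|/(I\kappa)$, divided by $\rho$. Then
Eq.~\eqref{alphainf} gives
\begin{equation}\label{ecc}
e=\frac{\chi^2}\rho\left[(w-\tilde w)^2
+\left(\frac{{\rm Re}\,\cF}{4\kappa}\right)^2\right]^{1/2}+O(\chi^3).
\end{equation}

The QISO radius satisfies
$r_{\rm BL}=R_Q+1+(1-\chi^2)/(4R_Q)$. The KerrQISO choice sets $R_Q=R$. The
KerrADMTT choice of Ref.~\cite{CHLN} uses the transformation of
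Ref.~\cite{HS}, $R_Q=R-\chi^2/(4R)-7\chi^2/(16R^3)$. Hence
\begin{equation}
\tilde w_{\rm QISO}=-\frac1{4R},\qquad
\tilde w_{\rm ADMTT}=-\frac1{2R}-\frac3{8R^3}+O(R^{-5}),
\end{equation}
whereas $w=-1/(2R)+3/(5R^2)+O(R^{-3})$. With $M$ restored, the leading
$\chi^2$ terms of the eccentricity are
\begin{equation}\label{ladder}
e=\begin{cases}
\frac14\chi^2(M/R)^2 & \text{for KerrQISO},\\[2pt]
\frac35\chi^2(M/R)^3 & \text{for KerrADMTT},\\[2pt]
O\big(\chi^2(M/R)^6\ln(R/M)\big) &
 \text{for the series \eqref{ImF} and \eqref{ReF}},\\[2pt]
0 & \text{for the quadrature \eqref{Green}}.
\end{cases}
\end{equation}
The first two lines give an analytic reason for the preference for ADMTT
coordinates reported in Ref.~\cite{CHLN}. The second line also shows that no
higher-order Kerr transformation can help, since it would change $\tilde w$
only at order $R^{-4}$ and beyond.

Table~\ref{tab:e} evaluates Eq.~\eqref{ecc} for the spins and separations
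simulated in Ref.~\cite{CHLN}. The last term kept in Eq.~\eqref{ImF} is at
most about 6\% of the sum in these cases. For $|\chi|=0.8$, the term that we
remove is a sizable fraction of the target $e\sim10^{-3}$. The KerrADMTT
eccentricities measured in that work from the proper distance were
$3.3\times10^{-3}$, $1.4\times10^{-3}$ and $1.2\times10^{-3}$. They include
effects of the finite mass ratio and of higher powers of the spin, and we do
not claim to account for them.

\begin{table}[h]
\caption{Order-$\chi^2$ eccentricity left by the Kerr prescriptions in the
particle limit. The entries are values of Eq.~\eqref{ecc} with the series
\eqref{ImF} and \eqref{ReF}. They are not simulation results.}
\label{tab:e}
\begin{tabular}{rrrrrr}
\hline
$\chi$ & $R/M$ & $w$ & ${\rm Re}\,\cF/4\kappa$ & $e_{\rm QISO}$
& $e_{\rm ADMTT}$\\
\hline
$-0.8$ & 10.0 & $-0.0439$ & $-0.0016$ & $1.1\times10^{-3}$
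& $3.9\times10^{-4}$\\
$-0.4$ & 9.5 & $-0.0459$ & $-0.0019$ & $3.0\times10^{-4}$
& $1.1\times10^{-4}$\\
$+0.8$ & 8.0 & $-0.0530$ & $-0.0032$ & $1.6\times10^{-3}$
& $7.6\times10^{-4}$\\
\hline
\end{tabular}
\end{table}

For finite $q$ we follow the idea of Ref.~\cite{CHLN}: we keep the 3.5PN terms
of higher order in the mass ratio and replace the particle limit. With $\mu$
the reduced mass,
\begin{equation}
P_t=P_t^{\rm 3.5PN}+\mu\left[\frac{L_K(r_B)}R
-\lim_{q\to0}\frac{P_t^{\rm 3.5PN}}\mu\right],\qquad
P_r=P_r^{\rm 3.5PN}+\mu\left(\frac{P_r}m\right)_{\text{Eq.~\eqref{PtPr}}}.
\end{equation}
Radiation reaction gives $P_r^{\rm 3.5PN}/\mu\simeq-\frac{64}5qR^{-3}$, while
the new term, $-\frac9{25}\chi^2R^{-4}$, does not depend on $q$. At leading
order the new term is the larger one when $q<9\chi^2/(320R)$. For $\chi=0.8$
and $R=8$, this is $q\lesssim1/450$.

\section{Conclusions and Discussion}\label{sec:conclusions}

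We have found the particle limit of the QC parameters for a spinning
Bowen--York hole, through second order in its spin and at all PN orders. It
differs from the KerrADMTT limit at 3PN order in $P_t$ and at 3.5PN order in
$P_r$. Equations \eqref{rB}--\eqref{PtPr} remove the resulting eccentricity
without a trial evolution. Equation \eqref{generic} gives the correction for
precessing and eccentric orbits at the order of the existing formulas.

We have not tested these parameters in a simulation, and three other sources
of eccentricity remain.

First, the transient is included only at order $\chi^2$. At order $\chi^4$ it
carries away an energy $E_{\rm rad}$ \cite{GNPP} and also raises the horizon
mass, so for large spins $M$ should be taken as the settled mass. As a rough
estimate, one can treat the burst as a null fluid, which attracts with twice
its energy \cite{Tolman}. This gives a radial impulse $-2mE_{\rm rad}/R$,
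which would dominate at fixed $\chi$ for very large $R$.

Second, a boosted BY hole also relaxes \cite{GKP}. For the small hole this
happens on the time scale $m$. It rescales the momentum by a factor
$1+O(v^4)$ that depends only on the local speed $v$. The test-particle
idealization omits this factor, here as in Ref.~\cite{CHLN}, so our $P_i$ is
the momentum of the settled small hole. The factor is a single-hole quantity
and could be calibrated once.

Third, we have not improved the terms of higher order in $q$. At finite mass
ratio, puncture data lack the transverse-traceless field of the PN solution
\cite{Tichy}.

Only Eqs.~\eqref{psi} and \eqref{rofR} were specific to BY data in setting up
the problem. The same method applies to other axisymmetric data that differ
from Kerr by a time-symmetric perturbation of order $\chi^2$.

\appendix

\section{Initial parameters in terms of the puncture separation}

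Here we expand the results in $1/R$, for comparison with the usual PN
formulas. In practice the unexpanded Eqs.~\eqref{rB}--\eqref{PtPr} are
preferable. Using $\rho=R+1+1/(4R)$ in Eqs.~\eqref{rB} and \eqref{ImF},
\begin{equation}
w=-\frac1{2R}+\frac3{5R^2}-\frac1{40R^3}
+\left(\frac{1897}{3000}+\frac{18}{25}\ln\frac R2\right)\frac1{R^4}
+O(R^{-5}\ln R).
\end{equation}
With $D=1-3/\rho$, the coefficient of $\chi^2$ in $L_K(\rho+\chi^2w)$ is
\begin{equation}
\sqrt{\frac\rho D}\left[\frac1{\rho^2}+\frac2{\rho^3D}+\frac3{2\rho^3D^2}
+\frac{w\,(1-6/\rho)}{2\rho D}\right].
\end{equation}
The $\chi^2$ part of the tangential momentum is therefore
\begin{equation}\label{Ptseries}
\left.\frac{P_t}m\right|_{\chi^2}=\frac{\chi^2}{\sqrt R}
\left[\frac3{4R^2}+\frac{43}{10R^3}+\frac{2227}{160R^4}
+\left(\frac{58393}{1500}+\frac9{25}\ln\frac R2\right)\frac1{R^5}
+O(R^{-6}\ln R)\right].
\end{equation}
If $w$ is replaced by $\tilde w_{\rm ADMTT}$, the first two coefficients
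become $3/4$ and $4$. These are the $q\to0$ values in the Appendix of
Ref.~\cite{CHLN}, so the transient changes the 3PN coefficient from $4$ to
$43/10$. Finally, Eqs.~\eqref{PtPr} and \eqref{ReF} give the radial momentum
\begin{equation}
\frac{P_r}m=-\chi^2\left[\frac9{25R^4}+\frac{37}{75R^5}
+\frac{2339}{2100R^6}+O(R^{-13/2}\ln R)\right].
\end{equation}

\end{document}
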